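# Elliptic and many-parameter extensions of the Gasper–Rahman orthogonality relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasper and Rahman constructed Askey–Wilson polynomials in $s$ variables with $s+3$ parameters and explicit norms. We extend their theorem to a complete biorthogonal system of elliptic functions in $s$ variables, with $2s+3$ free parameters besides $p$ and $q$. Their theorem is the limit $p\to0$. We also construct complete systems of orthogonal *polynomials* in $s$ variables with $2s+2$ parameters and product-form norms. Their weights are Gustafson's type I integrands on $C_s$ and $A_s$.

## 1. Known results and new results

Several arguments in a function, and the signs $\pm$, denote products. Thus $f(az^\pm)=f(az)f(a/z)$. For $\mathbf n\in\mathbb N^s$, where $\mathbb N=\{0,1,\dots\}$, put $N_k=n_1+\dots+n_k$, $N_0=0$ and $|\mathbf n|=N_s$. The unit circle is $\mathbb T$.

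Take parameters $a,b,c_1,\dots,c_s,z_{s+1}$ and put
$$a_k=ac_1\cdots c_{k-1},\qquad b_k=bc_1\cdots c_{k-1},\qquad T_k=a_{k+1}b_{k+1}.$$
The Askey–Wilson polynomial is
$$p_n(z;a,b,c,d)=a^{-n}(ab,ac,ad;q)_n\,{}_4\phi_3(q^{-n},abcdq^{n-1},az,a/z;\,ab,ac,ad;\,q,q).$$
The main theorem of Gasper and Rahman [1, (2.1)–(2.4)] says that the polynomials
$$\prod_{k=1}^s p_{n_k}\big(z_k;a_kq^{N_{k-1}},b_kq^{N_{k-1}},c_kz_{k+1},c_k/z_{k+1}\big)\tag{1}$$
are orthogonal on $\mathbb T^s$, with explicit norms, for the weight
$$\frac1{(az_1^\pm,bz_1^\pm;q)_\infty}\prod_{k=1}^s\frac{(z_k^{\pm2};q)_\infty}{(c_kz_k^\pm z_{k+1}^\pm;q)_\infty}.\tag{2}$$
Their parameters $a_2,\dots,a_s,c,d$ are our $c_1,\dots,c_{s-1},c_sz_{s+1},c_s/z_{s+1}$. The limit $q\to1$ is due to Tratnik, and the case $s=2$ to Koelink and Van der Jeugt (see [1]).

**Later work on nested systems.** Iliev [3] proved that the polynomials (1) are bispectral, and Groenevelt [4] derived them from $U_q(\mathfrak{su}(1,1))$. Both use the same $s+3$ parameters. Groenevelt and Wagenaar [5] found nested biorthogonal rational functions at the ${}_4\phi_3$ level, with discrete measures. Baseilhac and Crampé [6] obtained six-parameter bivariate functions of $q$-Racah type. Groenevelt and Ledoux [7] constructed modular-double counterparts of the nested functions.

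**Elliptic systems.** In one variable, the Askey–Wilson polynomials extend to Rahman's biorthogonal ${}_{10}\phi_9$ functions [8] and to Spiridonov's elliptic functions [9]. Rains [11] constructed the elliptic extension of the Koornwinder polynomials, which are a different family from (1). Rosengren [12] found discrete biorthogonality relations for elliptic $A_n$ series.

**What is new.**

* **Theorem 1** strictly contains the Gasper–Rahman theorem. For every $s$ it lifts the orthogonality relation, the norm and the completeness statement to the elliptic level, and it adds $s$ further free parameters. It includes systems that are orthogonal for a positive weight.
* **Theorem 2** shows that $s+3$ parameters can be exceeded even by polynomials. It gives complete systems with $2s+2$ parameters, which reduce to the Askey–Wilson polynomials for $s=1$. For complex conjugate parameters they are orthogonal, in all degrees, for a positive measure. For $s\ge2$ the weights are Gustafson's [13] rather than (2), so this theorem complements Theorem 1.

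To my knowledge, neither an elliptic extension of (1) nor an explicit orthogonal basis for these type I weights with general parameters was known for $s\geq 2$. (The Koornwinder polynomials belong to Gustafson's type II integral and have five parameters besides $q$.)

## 2. The elliptic system

### 2.1 Notation and two quoted identities

Fix $0<|p|,|q|<1$. Put
$$\theta(x)=\prod_{i\ge0}(1-p^ix)(1-p^{i+1}/x),\qquad \Gamma(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx},$$
$$(x)_n=\prod_{i=0}^{n-1}\theta(xq^i),\qquad [x]_n=\prod_{i=1}^{n}\theta(xq^{-i}).$$
Ordinary $q$-shifted factorials are always written $(x;q)_n$. We use $\theta(x)=\theta(p/x)=-x\theta(1/x)$, $\Gamma(x)\Gamma(pq/x)=1$, and
$$\Gamma(xq^n)=(x)_n\Gamma(x),\qquad \Gamma(xq^{-n})=\frac{\Gamma(x)}{[x]_n},\qquad [x]_n=(pq/x)_n=(-x)^nq^{-\binom{n+1}2}(q/x)_n.\tag{3}$$
Let
$$d\sigma(z)=\frac{(p;p)_\infty(q;q)_\infty}{2\,\Gamma(z^{\pm2})}\frac{dz}{2\pi iz}.$$

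*Spiridonov's elliptic beta integral* (see [9], [14]). If $|t_i|<1$ and $t_1\cdots t_6=pq$, then
$$\int_{\mathbb T}\prod_{i=1}^6\Gamma(t_iz^\pm)\,d\sigma(z)=\prod_{i<j}\Gamma(t_it_j).\tag{4}$$

*The Frenkel–Turaev sum* [2, §11.4]. If $BCDE=A^2q^{n+1}$, then
$$\sum_{j=0}^n\frac{\theta(Aq^{2j})}{\theta(A)}\frac{(A,B,C,D,E,q^{-n})_j\,q^j}{(q,Aq/B,Aq/C,Aq/D,Aq/E,Aq^{n+1})_j}=\frac{(Aq,Aq/BC,Aq/BD,Aq/CD)_n}{(Aq/B,Aq/C,Aq/D,Aq/BCD)_n}.\tag{5}$$

### 2.2 Definitions

With $T=abcd$, define
$$r_n(z;a,b,c,d;u)=\sum_{j=0}^n\rho_{n,j}\frac{(az^\pm)_j}{[uz^\pm]_j},$$
$$\rho_{n,j}=\frac{q^j}{a^n}\frac{(q^{-n},Tq^{n-1})_j}{(q)_j}\Big(abq^j,acq^j,adq^j,\frac{Tu}{aq}\Big)_{n-j}[ub,uc,ud]_j\,\frac{\theta(uq^{-2j}/a)}{[uq^{1-j}/a]_{n+1}}.\tag{6}$$
This is Spiridonov's function, in a normalization suited to iteration. We always assume that the denominators of the coefficients $\rho_{n,j}$ that occur are nonzero.

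Take $2s+3$ nonzero parameters $a,b,c_1,\dots,c_s,z_{s+1},u_1,\dots,u_s$. Keep $a_k,b_k,T_k$ as in §1, and put
$$v_k=\frac{pq}{T_ku_k}.$$
Define the weight
$$W=\Gamma(az_1^\pm,bz_1^\pm)\prod_{k=1}^sW_k,\qquad W_k=\frac{\Gamma(c_kz_k^\pm z_{k+1}^\pm,\;u_kz_k^\pm,\;v_kz_k^\pm)}{\Gamma(c_ku_kz_{k+1}^\pm,\;c_kv_kz_{k+1}^\pm)}.$$
Define $R_{\mathbf n}=\prod_{k=1}^sR_{\mathbf n,k}$, where
$$R_{\mathbf n,k}=\frac{[c_ku_kz_{k+1}^\pm]_{N_{k-1}}}{[u_kz_k^\pm]_{N_{k-1}}}\;r_{n_k}\big(z_k;\,a_kq^{N_{k-1}},b_kq^{N_{k-1}},c_kz_{k+1},c_k/z_{k+1};\,u_kq^{-N_{k-1}}\big).\tag{7}$$
Obtain $\widetilde R_{\mathbf n}$ and $\widetilde R_{\mathbf n,k}$ by interchanging $a\leftrightarrow b$ and replacing every $u_k$ by $v_k$.

The analogue of the space of polynomials of total degree at most $N$ is the span $\mathcal V_N$ of the functions
$$\prod_{k=1}^s\frac{\phi_k(z_k)\,[c_{k-1}u_{k-1}z_k^\pm]_{L_{k-1}}}{[u_kz_k^\pm]_{L_k}},\qquad 0=L_0\le L_1\le\dots\le L_s\le N,\quad \phi_k\in\Theta_{L_k-L_{k-1}}.\tag{8}$$
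For $k=1$ the bracket in the numerator is $1$. Here $\Theta_m$ is the $(m+1)$-dimensional space of holomorphic functions on $\mathbb C^*$ with $\phi(1/z)=\phi(z)$ and $\phi(pz)=(pz^2)^{-m}\phi(z)$. It contains $(xz^\pm)_m$ and $[xz^\pm]_m$. The functions (8) are invariant under each substitution $z_k\mapsto pz_k$, so they are elliptic. Define $\widetilde{\mathcal V}_N$ in the same way, with $v_k$ in place of $u_k$.

### 2.3 Statement

**Theorem 1.** *Let $N\ge0$ and assume*
$$|a|,\ |b|,\ |c_1|,\dots,|c_{s-1}|,\ |c_sz_{s+1}^{\pm1}|<1,\qquad |u_k|,\ |v_k|<|q|^N\quad(1\le k\le s).\tag{9}$$

*(a) For $|\mathbf n|,|\mathbf m|\le N$,*
$$\int_{\mathbb T^s}R_{\mathbf n}\widetilde R_{\mathbf m}\,W\,d\sigma(z_1)\cdots d\sigma(z_s)=\delta_{\mathbf n,\mathbf m}\;\Gamma\big(a_{s+1}q^{N_s}z_{s+1}^\pm,\,b_{s+1}q^{N_s}z_{s+1}^\pm\big)\prod_{k=1}^s\gamma_k,\tag{10}$$
*where*
$$\gamma_k=(q,\,T_kq^{N_{k-1}+N_k-1})_{n_k}\,\frac{\Gamma(T_{k-1}q^{N_{k-1}+N_k},\,c_k^2q^{n_k})}{\Gamma(T_kq^{2N_k})}\,\Gamma(a_ku_k,b_ku_k,a_kv_k,b_kv_k).$$

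*(b) The $R_{\mathbf n}$ with $|\mathbf n|\le N$ form a basis of $\mathcal V_N$, and the $\widetilde R_{\mathbf n}$ form a basis of $\widetilde{\mathcal V}_N$.*

*(c) If $p,q,c_k\in(0,1)$, $b=\bar a$, $|z_{s+1}|=1$ and $|u_k|^2=pq/T_k$, then the measure in (10) is positive and $\widetilde R_{\mathbf n}=\overline{R_{\mathbf n}}$ on $\mathbb T^s$.*

*(d) If $u_k=v_k=(pq/T_k)^{1/2}$ and $p\to0$, then (10) becomes the Gasper–Rahman theorem, for all $\mathbf n$ and $\mathbf m$.*

The inequalities (9) serve only to make the torus an admissible contour. See Remark 1 below.

## 3. Proof of Theorem 1

As in [1], we integrate one variable at a time. A plain nested product of Spiridonov's functions meets two obstacles. The shifts of $a,b$ by $q^{N_{k-1}}$ destroy the balancing condition in (4), and each integration creates unwanted gamma factors in the next variable. The prefactor in (7) and the denominator of $W_k$ remove both.

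### 3.1 One variable

The following lemma is Spiridonov's biorthogonality relation [9]. We prove it because the exact normalization matters.

**Lemma 1.** *Let $abcduv=pq$, $|a|,|b|,|c|,|d|<1$, $|u|,|v|<|q|^N$ and $n,m\le N$. Put $T=abcd$ and $\Delta(z)=\Gamma(az^\pm,bz^\pm,cz^\pm,dz^\pm,uz^\pm,vz^\pm)$. Write $r_n=r_n(z;a,b,c,d;u)$ and $\tilde r_m=r_m(z;b,a,c,d;v)$. Then*
$$\int_{\mathbb T}r_n\tilde r_m\Delta\,d\sigma=\delta_{nm}\,(q,Tq^{n-1})_n\frac{\Gamma(abq^n,acq^n,adq^n,bcq^n,bdq^n,cdq^n)}{\Gamma(Tq^{2n})}\prod_{t=a,b,c,d}\Gamma(tu,tv).$$

*Proof.* By continuity we may take the parameters generic. Put $w=Tu=pq/v$ and
$$\langle f\rangle=\frac{\int f\Delta\,d\sigma}{\int\Delta\,d\sigma},\qquad f_j=\frac{(az^\pm)_j}{[uz^\pm]_j},\qquad g_k=\frac{(bz^\pm)_k}{[vz^\pm]_k}.$$
Multiplying $\Delta$ by $f_jg_k$ replaces $(a,b,u,v)$ by $(aq^j,bq^k,uq^{-j},vq^{-k})$. For $j,k\le N$ this preserves the hypotheses of (4). Hence (3) and (4) give
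$$\langle g_k\rangle=\frac{(ab,bc,bd,bu)_k}{(T)_k\,[va,vc,vd]_k},\qquad \frac{\langle f_jg_k\rangle}{\langle g_k\rangle}=\frac{(abq^k,ac,ad)_j\,[wq^k/a]_j}{(Tq^k)_j\,[ubq^k,uc,ud]_j}.$$
From (6) we have $\rho_{n,0}=a^{-n}(ab,ac,ad,w/(aq))_n/[u/a]_n$ and
$$\frac{\rho_{n,j}}{\rho_{n,0}}=q^j\,\frac{\theta(uq^{-2j}/a)}{\theta(u/a)}\,\frac{(q^{-n},Tq^{n-1})_j}{(q,ab,ac,ad)_j}\,\frac{[qu/a,ub,uc,ud]_j}{[wq^{n-1}/a,uq^{-n}/a]_j}.$$
Therefore $\langle r_ng_k\rangle=\rho_{n,0}\langle g_k\rangle\Sigma$, where
$$\Sigma=\sum_{j=0}^nq^j\,\frac{\theta(uq^{-2j}/a)}{\theta(u/a)}\,\frac{(q^{-n},Tq^{n-1},abq^k)_j}{(q,ab,Tq^k)_j}\,\frac{[qu/a,\,ub,\,wq^k/a]_j}{[wq^{n-1}/a,\,uq^{-n}/a,\,ubq^k]_j}.$$
Convert each $[x]_j$ into $(q/x)_j$ by (3). This produces a factor $q^{2j}$. Inverting the arguments in the theta quotient produces $q^{-2j}$. So $\Sigma$ is the sum (5) with
$$A=a/u,\quad B=q/(ub),\quad C=aq^{1-k}/w,\quad D=abq^k,\quad E=Tq^{n-1},$$
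and thus
$$\Sigma=\frac{(aq/u,\;bwq^{k-1},\;q^{-k},\;cd)_n}{(ab,\;Tq^k,\;q^{1-k}/(ub),\;w/(aq))_n}.$$
By (3), $(aq/u)_n/(q^{1-k}/(ub))_n=(abq^k)^n[u/a]_n/[ubq^k]_n$. Hence
$$\langle r_ng_k\rangle=\langle g_k\rangle\,(bq^k)^n\,\frac{(ac,ad,cd,bwq^{k-1},q^{-k})_n}{(Tq^k)_n\,[ubq^k]_n}.\tag{11}$$
This vanishes for $k<n$. Since $\tilde r_m$ is a combination of $g_0,\dots,g_m$, we get $\langle r_n\tilde r_m\rangle=0$ for $m<n$. The symmetry $(a,u)\leftrightarrow(b,v)$ gives the case $m>n$.

By (6) and $[vq^{1-n}/b]_n=(bwq^{n-1})_n$, the coefficient of $g_n$ in $\tilde r_n$ is
$$\frac{q^n}{b^n}\,\frac{(q^{-n},Tq^{n-1})_n\,[va,vc,vd]_n}{(q,\;bwq^{n-1})_n}.$$
Multiply this by (11) with $k=n$. Using $[ubq^n]_n=(ub)_n$ and $(q^{-n})_n^2=q^{-n(n+1)}(q)_n^2$, we obtain
$$\langle r_n\tilde r_n\rangle=\frac{(q,Tq^{n-1},ab,ac,ad,bc,bd,cd)_n}{(T)_{2n}}.$$
Finally, multiply by the total mass (4) and use $\Gamma(uv)=1/\Gamma(T)$. ∎

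### 3.2 Proof of (a)

Since $T_ku_kv_k=pq$, condition (9) gives
$$|pq|<|c_ku_kz_{k+1}^{\pm1}|<1,\qquad |p|<|u_kq^{-i}|<1\quad(1\le i\le N),$$
and likewise for $v_k$. So the integrand is continuous on $\mathbb T^s$, and we may integrate in the order $z_1,z_2,\dots,z_s$.

Suppose that $n_i=m_i$ for all $i<k$. Put $M=N_{k-1}$, $u=u_kq^{-M}$ and $v=v_kq^{-M}$. By (3), the prefactors in (7) combine with $W_k$ to give
$$W_kR_{\mathbf n,k}\widetilde R_{\mathbf m,k}=\frac{\Gamma(c_kz_k^\pm z_{k+1}^\pm,\,uz_k^\pm,\,vz_k^\pm)}{\Gamma(c_kuz_{k+1}^\pm,\,c_kvz_{k+1}^\pm)}\;r_{n_k}\tilde r_{m_k}.$$
Here $r_{n_k}$ and $\tilde r_{m_k}$ are the functions of Lemma 1 for the six parameters
$$a_kq^M,\quad b_kq^M,\quad c_kz_{k+1},\quad c_k/z_{k+1},\quad u,\quad v.$$
Their product is $T_ku_kv_k=pq$, so Lemma 1 applies with $N-M$ in place of $N$.

In the conclusion of the lemma, the factors $\Gamma(tu,tv)$ with $t=c_kz_{k+1}^{\pm1}$ cancel the denominator above. Those with $t=a_kq^M$ and $t=b_kq^M$ give $\Gamma(a_ku_k,b_ku_k,a_kv_k,b_kv_k)$. Hence
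$$\int_{\mathbb T}\Gamma(a_kq^{N_{k-1}}z_k^\pm,b_kq^{N_{k-1}}z_k^\pm)\,W_kR_{\mathbf n,k}\widetilde R_{\mathbf m,k}\,d\sigma(z_k)=\delta_{n_km_k}\,\gamma_k\,\Gamma(a_{k+1}q^{N_k}z_{k+1}^\pm,b_{k+1}q^{N_k}z_{k+1}^\pm).$$
The factors with index greater than $k$ do not involve $z_k$. Apply this identity for $k=1,2,\dots$ in turn. The integral vanishes at the first index with $n_k\ne m_k$. If there is no such index, we obtain (10). ∎

### 3.3 Proof of (b)

*An upper bound for the dimension.* Let $\mathcal V^k_N$ be the space defined by (8) using only the first $k$ variables, and put $H^k_N=[u_kz_k^\pm]_N\mathcal V_N^k$. In a spanning function of $\mathcal V^k_N$ we may take $L_k=N$, by multiplying numerator and denominator by $[u_kq^{-L_k}z_k^\pm]_{N-L_k}$. Thus $H_N^1=\Theta_N(z_1)$ and
$$H^{k+1}_N=\sum_{L=0}^N\mathcal V^k_L\cdot[c_ku_kz_{k+1}^\pm]_L\,\Theta_{N-L}(z_{k+1}).\tag{12}$$
The spaces $\mathcal V_L^k$ increase with $L$, while the spaces $[c_ku_kz_{k+1}^\pm]_L\Theta_{N-L}$ decrease. So in (12) we may replace $\mathcal V^k_L$ by a complement of $\mathcal V^k_{L-1}$ in it, where $\mathcal V^k_{-1}=0$. This gives
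$$\dim\mathcal V_N^{k+1}\le\sum_{L=0}^N(\dim\mathcal V_L^k-\dim\mathcal V^k_{L-1})(N-L+1)=\sum_{L=0}^N\dim\mathcal V^k_L.$$
By induction, $\dim\mathcal V_N\le\binom{N+s}s$.

*Membership.* Use (12) to define $H_N^{s+1}$ as well. Since $z_{s+1}$ is a constant, $H_N^{s+1}\subset\mathcal V_N$. We claim that
$$R_{\mathbf n,1}\cdots R_{\mathbf n,k}\in H^{k+1}_{N_k}.$$
This is clear for $k=0$. For the inductive step put $M=N_{k-1}$. By (6) and (7), $R_{\mathbf n,k}$ is a linear combination, with constant coefficients, of the functions
$$\frac{(a_kq^Mz_k^\pm)_j}{[u_kz_k^\pm]_{M+j}}\cdot[c_ku_kz_{k+1}^\pm]_{M+j}\,(a_{k+1}q^{M+j}z_{k+1}^\pm)_{n_k-j},\qquad 0\le j\le n_k.$$
We have $H^k_M\,\Theta_j(z_k)\subset H^k_{M+j}$. So multiplication by the fraction maps $H^k_M$ into $\mathcal V^k_{M+j}$. The remaining factors place the product in the summand $L=M+j$ of (12), with $N=N_k$. This proves the claim, and hence $R_{\mathbf n}\in\mathcal V_{|\mathbf n|}$.

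*Independence.* Condition (9) gives $|pq|<|T_kq^{2N}|$. So on the right of (10), every argument of $\theta$ satisfies $|p|<|x|<1$, and every argument of $\Gamma$ satisfies $|pq|<|x|<1$. The norms are therefore nonzero. By (a), the $\binom{N+s}s$ functions $R_{\mathbf n}$ with $|\mathbf n|\le N$ are linearly independent, so they form a basis of $\mathcal V_N$. The same proof applies to $\widetilde R_{\mathbf n}$. ∎

### 3.4 Proof of (c) and (d)

In (c) we have $v_k=\bar u_k$ and $b_k=\bar a_k$. The gamma factors of $W$ and $d\sigma$ then occur in conjugate pairs on the torus. Complex conjugation of (7) interchanges $a\leftrightarrow b$ and $u_k\leftrightarrow v_k$, and (7) is invariant under each $z_i\mapsto1/z_i$. This proves (c).

In (d), for any given $N$, condition (9) holds once $p$ is small. As $p\to0$ we have, locally uniformly in $x\ne0$,
$$\theta(p^{1/2}x)\to1,\qquad\Gamma(p^{1/2}x)\to1,\qquad\theta(x)\to1-x,\qquad 1/\Gamma(x)\to(x;q)_\infty.$$
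So every factor containing a $u_k$ or a $v_k$ tends to $1$, and $r_n\to p_n$. Since $p_n$ is symmetric in $a$ and $b$, both $R_{\mathbf n}$ and $\widetilde R_{\mathbf n}$ tend to (1). The measure tends to (2) times $((q;q)_\infty/2)^s\prod_k dz_k/(2\pi iz_k)$. All these limits are uniform on $\mathbb T^s$. The norm tends to
$$\frac1{(a_{s+1}q^{N_s}z_{s+1}^\pm,b_{s+1}q^{N_s}z_{s+1}^\pm;q)_\infty}\prod_{k=1}^s\frac{(q,T_kq^{N_{k-1}+N_k-1};q)_{n_k}(T_kq^{2N_k};q)_\infty}{(T_{k-1}q^{N_{k-1}+N_k},c_k^2q^{n_k};q)_\infty}.$$
This is [1, (2.2)–(2.4)] multiplied by $((q;q)_\infty/2\pi)^s$. Zero values of their parameters follow by continuity. ∎

**Remark 1 (all degrees).** For generic parameters, (4) holds on any contour that separates the points $t_ip^jq^l$ ($j,l\ge0$) from their reciprocals. Read (10) as an iterated integral. Let the $z_k$-contour be of this kind for
$$t\in\{a_k,\ b_k,\ c_kz_{k+1}^{\pm1},\ u_kq^{-N},\ v_kq^{-N}\},$$
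and continue each inner integral meromorphically in the next variable. The computations above are unchanged, and the norms are generically nonzero. So (a) and (b) hold in all degrees for generic parameters, without (9).

**Remark 2 (the second system).** Gasper and Rahman obtain a second system for the same weight by reversing the variables. This also lifts. Take $u_{k+1}=c_ku_k$, and write $a=c_0z_0$, $b=c_0/z_0$, $v_1'=u_1$ and $v'_{k+1}=pq/(c_kv_k)$. Up to a constant,
$$W=\prod_{k=0}^s\Gamma(c_kz_k^\pm z_{k+1}^\pm)\prod_{k=1}^s\Gamma(v_kz_k^\pm,v_k'z_k^\pm),$$
subject only to $c_kv_kv'_{k+1}=pq$ for $k<s$ and $c_{k-1}^2c_k^2v_kv_k'=pq$ for $k\le s$. This is an integrand of the kind produced by Spiridonov's integral Bailey lemma [10]. The description is invariant under reversing the chain and interchanging $v\leftrightarrow v'$. Applying Theorem 1 (with Remark 1) to the reversed chain gives a second biorthogonal system for this $(s+4)$-parameter weight.

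## 4. Orthogonal polynomials with $2s+2$ parameters

### 4.1 Gustafson's integrals

From now on $0<q<1$, and the notation is independent of §§2–3. Let $x=(x_0,\dots,x_s)$ and $z\in\mathbb T^s$, and let $dz^\times=\prod_{i=1}^s dz_i/(2\pi iz_i)$. We treat two cases at once.

**Type $C_s$.** Let $e_1,\dots,e_s$ be the elementary symmetric functions of the $z_i+z_i^{-1}$, and put
$$d\mu=\frac{(q;q)_\infty^s}{2^ss!}\prod_i(z_i^{\pm2};q)_\infty\prod_{i<j}(z_i^\pm z_j^\pm;q)_\infty\,dz^\times,\qquad K(x;z)=\frac{\prod_{0\le r<t\le s}(x_rx_t;q)_\infty}{\prod_{r=0}^s\prod_{i=1}^s(x_rz_i^\pm;q)_\infty}.$$

**Type $A_s$.** Put $z_0=1/(z_1\cdots z_s)$. Let $e_1,\dots,e_s$ be the elementary symmetric functions of $z_0,\dots,z_s$, and put
$$d\mu=\frac{(q;q)^s_\infty}{(s+1)!}\prod_{0\le i\ne j\le s}(z_i/z_j;q)_\infty\,dz^\times,\qquad K(x;z)=\frac{(x_0\cdots x_s;q)_\infty}{\prod_{r,i=0}^s(x_rz_i;q)_\infty}.$$

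Define
$$\pi_k=\prod_{r=0}^kx_ry_r,\qquad G_k(x,y)=\frac{(\pi_k;q)_\infty}{\prod_{r,t=0}^k(x_ry_t;q)_\infty}.$$
Gustafson [13] proved in both cases that, for $|x_r|,|y_r|<1$,
$$\int_{\mathbb T^s}K(x;z)K(y;z^{-1})\,d\mu(z)=G_s(x,y).\tag{13}$$
These identities are also $p\to0$ limits of the type I integrals listed in [14].

Fix $2s+2$ parameters $\alpha_0,\dots,\alpha_s,\beta_0,\dots,\beta_s$ with $0<|\alpha_r|,|\beta_r|<1$. Put
$$\tau_k=\prod_{r=0}^k\alpha_r\beta_r,\qquad d\nu=\frac{K(\alpha;z)K(\beta;z^{-1})}{G_s(\alpha,\beta)}\,d\mu.$$
For $s=1$, $\nu$ is the normalized Askey–Wilson measure. Let $\mathcal P_N$ be the space of polynomials of total degree at most $N$ in $e_1,\dots,e_s$. Its dimension is $\binom{N+s}s$.

### 4.2 The polynomials

Let $S_r$ be the shift $x_r\mapsto qx_r$. For $0\le k<s$ define
$$X_k=\sum_{r=0}^k\ \prod_{\substack{0\le t\le k\\ t\ne r}}\frac{x_t}{x_t-x_r}\ \prod_{t=k+1}^s\frac1{1-x_r\beta_t}\ S_r .$$
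This is a conjugate of Macdonald's first difference operator in $x_0,\dots,x_k$, with Macdonald parameter $0$. Let $Y_k$ be the same operator with $x$ replaced by $y$ and $\beta$ replaced by $\alpha$.

For $\mathbf i=(i_0,\dots,i_{s-1})\in\mathbb N^s$ write $X^{\mathbf i}=X_0^{i_0}X_1^{i_1}\cdots X_{s-1}^{i_{s-1}}$, in this order, and similarly $Y^{\mathbf i}$. Define linear maps on $\mathbb C[\xi_0,\dots,\xi_{s-1}]$ by
$$\mathcal A(\xi^{\mathbf i})=\frac{X^{\mathbf i}K(x;z)}{K(x;z)}\bigg|_{x=\alpha},\qquad \mathcal B(\xi^{\mathbf i})=\frac{Y^{\mathbf i}K(y;z^{-1})}{K(y;z^{-1})}\bigg|_{y=\beta}.$$
With the convention $\xi_s=1$, put
$$J_{\mathbf n}(\xi)=\prod_{k=1}^s\ \sum_{j=0}^{n_k}\frac{(q^{-n_k},\,\tau_kq^{N_{k-1}+N_k-1};q)_j}{(q,\,\tau_{k-1}q^{2N_{k-1}};q)_j}\,q^j\,\xi_{k-1}^{\,j}\,\xi_k^{\,n_k-j},$$
and define
$$P_{\mathbf n}=\mathcal A(J_{\mathbf n}),\qquad\widetilde P_{\mathbf n}=\mathcal B(J_{\mathbf n}).$$
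For $s=1$ we have $\mathcal A(\xi_0^j)=(\alpha_0z^\pm;q)_j/(\alpha_0\alpha_1,\alpha_0\beta_1;q)_j$. So $P_n$ is then the Askey–Wilson ${}_4\phi_3$ with parameters $\alpha_0,\beta_0,\alpha_1,\beta_1$.

**Theorem 2.** *The following hold in both types.*

*(a) For all $\mathbf n,\mathbf m\in\mathbb N^s$,*
$$\int P_{\mathbf n}\widetilde P_{\mathbf m}\,d\nu=\delta_{\mathbf n,\mathbf m}\prod_{k=1}^s\big(\tau_{k-1}q^{2N_{k-1}}\big)^{n_k}\,\frac{(\tau_{k-1};q)_{2N_{k-1}}}{(\tau_k;q)_{2N_k}}\,\frac{(q,\,\alpha_k\beta_k,\,\tau_kq^{N_{k-1}+N_k-1};q)_{n_k}}{(\tau_{k-1}q^{2N_{k-1}};q)_{n_k}}.\tag{14}$$

*(b) For every $N$, both $\{P_{\mathbf n}\}_{|\mathbf n|\le N}$ and $\{\widetilde P_{\mathbf n}\}_{|\mathbf n|\le N}$ are bases of $\mathcal P_N$.*

*(c) If $\beta_r=\bar\alpha_r$ for all $r$, then $\nu$ is a probability measure and $\widetilde P_{\mathbf n}=\overline{P_{\mathbf n}}$. The $P_{\mathbf n}$ then form an orthogonal basis of the Weyl-group-invariant functions in $L^2(\nu)$.*

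## 5. Proof of Theorem 2

The $J_{\mathbf n}$ are little $q$-Jacobi versions of the classical product basis on the simplex [15]. We show that $\mathcal A$ and $\mathcal B$ carry their orthogonality to $\nu$. The motivation is the change of variables of Dixon and Anderson, which relates the classical limit of (13) to the Dirichlet integral.

**Lemma 2.** *The functions $\mathcal A(\xi^{\mathbf i})$ and $\mathcal B(\xi^{\mathbf i})$ are well defined, depend continuously on $(\alpha,\beta)$, and lie in $\mathcal P_{|\mathbf i|}$.*

*Proof.* Let $f$ be holomorphic on the unit polydisc and symmetric in $x_0,\dots,x_k$. Then $\prod_{r<t\le k}(x_r-x_t)\cdot X_kf$ is holomorphic and antisymmetric in these variables. Hence $X_kf$ is again holomorphic and symmetric in them. Applying this for $k=s-1,\dots,0$ shows that $X^{\mathbf i}K$ is holomorphic in $x$, and jointly so in $\beta$. Also, $K$ has no zeros on the polydisc. This proves the first two claims.

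Put $Q(\zeta)=\prod_{i=1}^s(1-\zeta z_i)(1-\zeta/z_i)$ in type $C_s$, and $Q(\zeta)=\prod_{i=0}^s(1-\zeta z_i)$ in type $A_s$. In both cases $Q(\zeta)\in\mathcal P_1$. For generic $x$, the quotient $X^{\mathbf i}K/K$ is a combination, with coefficients independent of $z$, of the products
$$\prod_r\prod_{l=0}^{m_r-1}Q(x_rq^l),\qquad\sum_rm_r=|\mathbf i|.$$
So it lies in $\mathcal P_{|\mathbf i|}$. Since this space is finite-dimensional, the same holds for all $x$ by continuity. The proof for $\mathcal B$ is the same. ∎

**Lemma 3.** *Put $L_k=\sum_{r<k}(i_r+j_r)$. Then*
$$\int\mathcal A(\xi^{\mathbf i})\,\mathcal B(\xi^{\mathbf j})\,d\nu=\prod_{k=1}^s\frac{(\tau_{k-1};q)_{L_k}}{(\tau_k;q)_{L_k}}.\tag{15}$$

*Proof.* By Lemma 2 we may take $\alpha$ and $\beta$ generic. The operators are finite sums of shifts, so (13) shows that the left side equals
$$\frac{(X^{\mathbf i}Y^{\mathbf j}G_s)(\alpha,\beta)}{G_s(\alpha,\beta)}.$$
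The $X$'s involve only the variables $x$, and the $Y$'s only the variables $y$. Therefore
$$X^{\mathbf i}Y^{\mathbf j}=Z_0Z_1\cdots Z_{s-1},\qquad Z_k=X_k^{i_k}Y_k^{j_k}.$$
For $0\le k\le s$ define a function of $x_0,y_0,\dots,x_k,y_k$ by
$$\Phi_k=G_k(x,y)\prod_{0\le r\le k<t\le s}\frac1{(x_r\beta_t,\,y_r\alpha_t;q)_\infty}.$$
In particular $\Phi_s=G_s$. We need two properties.

*Shift property.* For any function $F$ and any $k<s$,
$$Z_k\big(F(\pi_k)\Phi_k\big)=F(q^{i_k+j_k}\pi_k)\,\Phi_k.\tag{16}$$
Each shift $S_r$ with $r\le k$ multiplies $\pi_k$ by $q$. So by symmetry it suffices to prove $X_k\Phi_k=\Phi_k$. We have
$$\frac{S_r\Phi_k}{\Phi_k}=\frac{\prod_{t\le k}(1-x_ry_t)\prod_{t>k}(1-x_r\beta_t)}{1-\pi_k}.$$
Thus $X_k\Phi_k=\Phi_k$ is equivalent to
$$\sum_{r=0}^k\ \prod_{\substack{t\le k\\t\ne r}}\frac{x_t}{x_t-x_r}\ \prod_{t\le k}(1-x_ry_t)=1-\pi_k.$$
This is Lagrange interpolation at $\zeta=0$, with nodes $x_0,\dots,x_k$, for the polynomial
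$$\prod_{t\le k}(1-\zeta y_t)-\prod_{t\le k}y_t(x_t-\zeta),$$
which has degree at most $k$. This proves (16).

*Restriction property.* Put $\psi_k(\zeta)=(\zeta\alpha_k\beta_k;q)_\infty/(\zeta;q)_\infty$. For $k\ge1$ the definitions give
$$\Phi_k\big|_{x_k=\alpha_k,\;y_k=\beta_k}=C_k\,\psi_k(\pi_{k-1})\,\Phi_{k-1},\tag{17}$$
where $C_k\neq0$ depends only on $\alpha,\beta,q$.

The operators $Z_0,\dots,Z_{k-1}$ do not involve $x_k$ or $y_k$. So we may specialize $(x_s,y_s)$, apply $Z_{s-1}$, specialize $(x_{s-1},y_{s-1})$, apply $Z_{s-2}$, and so on. By (17), the function to which $Z_k$ is applied always has the form $F(\pi_k)\Phi_k$. By (16), once the factor $\psi_k$ has appeared, its argument is multiplied by $q^{i_r+j_r}$ for each $r<k$. Hence
$$(X^{\mathbf i}Y^{\mathbf j}G_s)(\alpha,\beta)=\Phi_0(\alpha_0,\beta_0)\prod_{k=1}^sC_k\,\psi_k(\tau_{k-1}q^{L_k}).$$
Divide by the case $\mathbf i=\mathbf j=0$. Since $\psi_k(\tau_{k-1}q^L)/\psi_k(\tau_{k-1})=(\tau_{k-1};q)_L/(\tau_k;q)_L$, we obtain (15). ∎

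**Proof of Theorem 2(a).** Define a linear functional by $\mathcal L_{A,B}(\eta^m)=(A;q)_m/(B;q)_m$, and let
$$\ell_n(\eta;A,B)=\sum_{j=0}^n\frac{(q^{-n},Bq^{n-1};q)_j}{(q,A;q)_j}(q\eta)^j$$
be the little $q$-Jacobi polynomial. The $q$-Pfaff–Saalschütz sum [2, (II.12)] gives
$$\mathcal L_{A,B}(\eta^m\ell_n)=\frac{(A;q)_m}{(B;q)_m}\,{}_3\phi_2(q^{-n},Bq^{n-1},Aq^m;\,A,Bq^m;\,q,q)=\frac{(A;q)_m}{(B;q)_m}\,\frac{(B/A,q^{-m};q)_n}{(A,Bq^m;q)_n}\,(Aq^m)^n.$$
This vanishes for $m<n$. Multiplying the case $m=n$ by the leading coefficient of $\ell_n$, we get
$$\mathcal L_{A,B}(\ell_n\ell_m)=\delta_{nm}\,A^n\,\frac{(q,B/A,Bq^{n-1};q)_n}{(A;q)_n(B;q)_{2n}}.\tag{18}$$
Directly from the definition we also have
$$\mathcal L_{A,B}(\eta^{2M}f)=\frac{(A;q)_{2M}}{(B;q)_{2M}}\,\mathcal L_{Aq^{2M},Bq^{2M}}(f).\tag{19}$$

Substitute $\xi_r=\eta_{r+1}\cdots\eta_s$. Then $\xi^{\mathbf i+\mathbf j}=\prod_k\eta_k^{L_k}$. So Lemma 3 says that, for all polynomials $f,g$ in $\xi$,
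$$\int\mathcal A(f)\,\mathcal B(g)\,d\nu=\Big(\bigotimes_{k=1}^s\mathcal L_{\tau_{k-1},\tau_k}\Big)(fg),$$
where the $k$-th functional acts on $\eta_k$. Under the same substitution,
$$J_{\mathbf n}=\prod_{k=1}^s\eta_k^{N_{k-1}}\,\ell_{n_k}\big(\eta_k;\,\tau_{k-1}q^{2N_{k-1}},\,\tau_kq^{2N_{k-1}}\big).$$
Hence $\int P_{\mathbf n}\widetilde P_{\mathbf m}\,d\nu$ is a product of $s$ one-variable expressions. If $n_i=m_i$ for all $i<k$, then (18) and (19) show that the $k$-th expression equals $\delta_{n_km_k}$ times the $k$-th factor in (14). This proves (a).

**Proof of Theorem 2(b).** The polynomial $J_{\mathbf n}$ has degree at most $|\mathbf n|$. So $P_{\mathbf n}$ and $\widetilde P_{\mathbf n}$ lie in $\mathcal P_{|\mathbf n|}$, by Lemma 2. The norms in (14) are nonzero, so each family is linearly independent. Each has $\binom{N+s}s=\dim\mathcal P_N$ members with $|\mathbf n|\le N$.

**Proof of Theorem 2(c).** If $\beta=\bar\alpha$, then $K(\beta;z^{-1})=\overline{K(\alpha;z)}$ on the torus. Since $\mu$ is positive, $\nu$ is a probability measure. Likewise $\mathcal B(\xi^{\mathbf i})=\overline{\mathcal A(\xi^{\mathbf i})}$, and $J_{\mathbf n}$ has real coefficients, so $\widetilde P_{\mathbf n}=\overline{P_{\mathbf n}}$. Finally, $\bigcup_N\mathcal P_N$ is the ring of Weyl-invariant Laurent polynomials, which is dense in the invariant part of $L^2(\nu)$. ∎
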